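\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Zp}{\Z[\tfrac1p]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
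\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Perfect algebraic stacks without finite type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfectly finitely presented scheme or algebraic space over a perfect field of characteristic $p$ is always the perfection of one of finite type. We show that this fails for algebraic stacks with affine diagonal. One counterexample is normal and is covered by perfections of toric stacks; another has no model even \'etale locally. For stacks that are Zariski locally quotients of affine schemes by tori, we determine exactly when a model exists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and goals}
Let $k$ be a perfect field of characteristic $p$. Many moduli problems in mixed characteristic, such as Witt vector affine Grassmannians and stacks of local shtukas, are defined only on perfect $k$-algebras, cf. \cite{Zhu}, \cite{BS}, \cite{XZ}. The usual way to apply a theorem of algebraic geometry to such an object is to choose a \emph{model}, also called a deperfection: an object of finite type with the given perfection.

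Under the natural finiteness hypothesis, models are known to exist in several cases. For perfect algebraic groups over a field, this goes back to Serre, \cite{Serre}. For schemes, it is a result of Bhatt--Scholze, \cite[Proposition 3.13]{BS}, and for algebraic spaces, of Zhu, \cite[Appendix A]{Zhu}. Our subject is the remaining case:
\begin{center}
\emph{Does every perfectly finitely presented algebraic stack have a model?}
\end{center}
The results just quoted do not decide this, and we know of no answer in the literature. Given a perfectly smooth groupoid $R\rightrightarrows U$, they provide models of $U$ and $R$, but they do not arrange that these models form a smooth groupoid.

\subsection{Results}
The answer is negative for every $k$. Below, a \emph{perfect stack} is always perfectly finitely presented with affine diagonal; see Definition \ref{def:stack}.

\begin{theorem}\label{thm:normal}
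There is a perfect stack $\calX$ over $k$ which is not the perfection of any algebraic stack over $k$, of finite type or not. One can take $\calX$ to be irreducible and normal, and to be the union of three open substacks isomorphic to $[Q/T]_\perf$, where $Q\subset\A^4$ is the quadric cone $ad=bc$ and $T\subset Q$ is its dense torus.
\end{theorem}

In this example, local models exist but cannot be glued. However, there need not be any local models either.

\begin{theorem}\label{thm:local}
Let $S$ be the perfection of the surface $z(z-xy)=0$ in $\A^3$. There is a perfectly smooth commutative affine group scheme $\calG$ over $S$, of relative dimension $2$ and with connected fibres, having the following property. For every \'etale neighbourhood $S'\to S$ of the origin, the classifying stack $B\calG_{S'}$ is not the perfection of any algebraic stack over $k$. Moreover, $\calG_{S'}$ is not the perfection of a group scheme of finite type over $S'$.
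\end{theorem}

Both theorems come from one obstruction. The characters of a perfect torus form a $\Zp$-module. If the torus lies in a stabilizer group of $\calX$, then a model of $\calX$ singles out a $\Z$-lattice in this module. The key point is that this lattice is constant in connected families, although the inertia of the model need not be flat. On the other hand, the $p$-th power map is an automorphism of a perfect torus, and it preserves no lattice. Using it in a gluing datum therefore rules out a model.

Our last result says that for stacks built from tori, there is no other obstruction. Call a perfect stack \emph{locally toral} if it is Zariski locally the quotient of an affine scheme by a split perfect torus.

\begin{theorem}\label{thm:criterion}
Assume that $k$ is algebraically closed. A locally toral perfect stack has a model if and only if the character groups of its stabilizers admit a compatible system of lattices, in the sense of Definition \ref{def:integral}. This condition holds if the affine schemes in question are perfections of smooth schemes.
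\end{theorem}

We do not know whether every perfectly smooth stack has a model; see Question \ref{questions}.

\subsection{Outline}
Terminology is fixed in \S\ref{sec:stacks}. The lattices attached to a model are constructed in \S\ref{sec:lattices}. They are used in \S\ref{sec:normal} and \S\ref{sec:local} to prove Theorems \ref{thm:normal} and \ref{thm:local}. Finally, \S\ref{sec:models} builds a model from a system of lattices, and so proves Theorem \ref{thm:criterion}.

\section{Perfect stacks}\label{sec:stacks}

This section sets up notation; for background, see \cite[\S 3]{BS}, \cite[Appendix A]{Zhu} and \cite[Appendix A]{XZ}.

For an algebraic stack $\calY$ over $k$, let $\calY_\perf$ be its restriction to the category of perfect $k$-schemes. If $Y$ is a scheme or an algebraic space, then $Y_\perf$ is represented by the inverse limit of $Y$ along Frobenius, and $Y_\perf\to Y$ is an integral universal homeomorphism. Perfection commutes with fibre products, and preserves \'etale maps and faithfully flat maps, \cite[Lemma 3.4]{BS}. Schemes \'etale over a perfect scheme are perfect. Hence $[Y/G]_\perf=[Y_\perf/G_\perf]$ for any smooth group scheme $G$, where the right side is formed in the \'etale topology.

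We abbreviate ``perfectly finitely presented'' to \emph{pfp}. A map $U\to V$ of perfect schemes is \emph{perfectly smooth} if, \'etale locally on $U$, it factors through an \'etale map to $V\times\A^n_\perf$.

\begin{definition}\label{def:stack}
A \emph{perfect stack} is an \'etale stack $\calX$ on perfect $k$-schemes whose diagonal is affine and pfp, and which admits a perfectly smooth surjection from a pfp perfect $k$-scheme. A \emph{weak model} of $\calX$ is an algebraic stack $\calY$ over $k$ with an equivalence $\calY_\perf\simeq\calX$. It is a \emph{model} if $\calY$ is of finite type over $k$.
\end{definition}

For an abelian group $N$, write $D(N)=\Spec(k[N])$, and let $e^n\in k[N]$ be the character attached to $n\in N$. Then $D(N)_\perf=D(N[\frac1p])$. A \emph{lattice} in a finitely generated $\Zp$-module $N$ is a finitely generated subgroup $\Lambda\subset N$ with $\Lambda[\frac1p]=N$.

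We will use two theorems of Rydh. The second is the special case of \cite[Theorem D]{Rydh} that we need.

\begin{theorem}[{\cite[Theorems 8.1 and D]{Rydh}}]\label{thm:rydh}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item An algebraic space which receives an integral surjection from an affine scheme is affine.
\item Let $\calW$ be a quasi-separated algebraic stack over $k$ which is a finite union of open substacks of the form $[V/\GL_n]$ with $V$ affine. Then $\calW$ admits an affine morphism to an algebraic stack of finite presentation over $k$.
\end{enumerate}
\end{theorem}

\section{Lattices of characters}\label{sec:lattices}

Our obstruction rests on the following form of the rigidity of diagonalizable groups, cf. \cite[Exp. IX, \S 6]{SGA3}. We give a proof, since it is essential that $G$ need not be flat and $A$ need not be noetherian.

\begin{lemma}\label{lem:rigid}
Let $A$ be a $k$-algebra, $G$ an affine group scheme of finite type over $A$, and $\lambda:D(N)_A\to G$ a homomorphism. For each $s\in\Spec(A)$, the image of
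\[
\lambda^*:\calO(G)\otimes_A\kappa(s)\to\kappa(s)[N]
\]
is $\kappa(s)[\Lambda_s]$ for a finitely generated subgroup $\Lambda_s\subset N$. The function $s\mapsto\Lambda_s$ is locally constant.
\end{lemma}

\begin{proof}
Let $B\subset A[N]$ be the image of $\calO(G)$, and take $b=\sum_n b_ne^n\in B$. As $\lambda^*$ respects comultiplication, we can write
\[
\sum_n b_n\,e^n\otimes e^n=\sum_j u_j\otimes v_j
\]
in $A[N]\otimes_AA[N]$, with $u_j,v_j\in B$. Taking the coefficient of $e^n$ in the second factor gives
\[
b_ne^n=\sum_j(v_j)_n\,u_j\in B .
\]
Thus $B=\bigoplus_nI_ne^n$ for certain ideals $I_n\subset A$. Taking the coefficient of $e^n$ once more gives $b_n=\sum_j(v_j)_n(u_j)_n$, so $I_n=I_n^2$.

Set $\Lambda_s=\{n\mid I_n\kappa(s)\neq0\}$, so that the image in question is spanned by the $e^n$ with $n\in\Lambda_s$. This set is a subgroup, because $B$ is a subalgebra stable under the antipode. Choose homogeneous generators $a_1e^{n_1},\dots,a_re^{n_r}$ of the $A$-algebra $B$. Then $\Lambda_s$ is generated by those $n_i$ with $a_i(s)\neq0$. In particular, it is finitely generated, and $\Lambda_s\subset\Lambda_t$ for all $t$ near $s$.

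For the reverse inclusion, let $J\subset A$ be the ideal generated by those $a_i$ with $n_i\notin\Lambda_s$. A monomial in the generators whose degree lies outside $\Lambda_s$ must involve one of these. Hence $I_n\subset J$ for all $n\notin\Lambda_s$. If $n_i\notin\Lambda_s$, we get $a_i\in I_{n_i}=I_{n_i}^2\subset J^2$, and so $J=J^2$. As $J$ is finitely generated and vanishes at $s$, Nakayama's lemma shows that $J$ is zero in a neighbourhood of $s$. On this neighbourhood, $\Lambda_t\subset\Lambda_s$.
\end{proof}

\begin{construction}\label{cons:lattice}
Let $\calY$ be a weak model of a perfect stack $\calX$. Let $S$ be a perfect $k$-scheme, and $\xi\in\calX(S)=\calY(S)$. The group algebraic space $G=\Aut_\calY(\xi)$ is locally of finite type over $S$, and its perfection $\Aut_\calX(\xi)$ is affine over $S$. By Theorem \ref{thm:rydh} (i), $G$ is affine and of finite type over $S$.

Now let $N$ be a finitely generated $\Zp$-module, and let $\lambda:D(N)_S\to\Aut_\calX(\xi)$ be a homomorphism. Applying Lemma \ref{lem:rigid} to the composite $D(N)_S\to G$, we obtain a finitely generated subgroup
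\[
\Lambda_\calY(\lambda,s)\subset N
\]
for each $s\in S$. Its formation is compatible with base change in $S$ and with isomorphisms of $\xi$.
\end{construction}

\begin{proposition}\label{prop:lattice}
These subgroups have the following properties.
\begin{enumerate}[{\rm (i)}]
\item If $S$ is connected, then $\Lambda_\calY(\lambda,s)$ is independent of $s$.
\item For any map $u:N\to N'$ of finitely generated $\Zp$-modules, $\Lambda_\calY(\lambda\circ D(u),s)=u(\Lambda_\calY(\lambda,s))$.
\item If $\lambda_s$ is a closed immersion, then $\Lambda_\calY(\lambda,s)$ is a lattice in $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{lem:rigid}. Write $\Lambda=\Lambda_\calY(\lambda,s)$. For (ii), note that $u$ maps $\kappa(s)[\Lambda]$ onto $\kappa(s)[u(\Lambda)]$. In (iii), the map $\calO(G_s)_\perf\to\kappa(s)[N]$ is surjective. So for each $n\in N$, some $p$-power of $e^n$ lies in $\kappa(s)[\Lambda]$, as required.
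\end{proof}

\section{A normal counterexample}\label{sec:normal}

We now prove Theorem \ref{thm:normal}. The idea is to glue three toric stacks in a ring, twisting one of the gluing maps by Frobenius.

Let $\calA=[\A^2/\G_m^2]_\perf$. Raising the coordinates of $\A^2$ and $\G_m^2$ to the $p$-th power defines a $k$-linear automorphism $\varphi$ of $\calA$. The origin has stabilizer $\G_{m,\perf}^2$, on which $\varphi$ acts by the $p$-th power map. Let $\mu$ be the cocharacter $t\mapsto(t,t^{-1})$ of this stabilizer.

Let $Q=\{ad=bc\}\subset\A^4$, and let $T=Q\cap\G_m^4$ act on it by coordinatewise multiplication. Put $\calQ=[Q/T]_\perf$. The functions $(a,b/a,c/a)$ identify $\{a\neq0\}\subset Q$ with $\G_m\times\A^2$, and $T$ with $\G_m^3$. The functions $(d,b/d,c/d)$ do the same for $\{d\neq0\}$. Cancelling the first factor gives two affine open immersions
\[
j_a,\,j_d:\calA\to\calQ .
\]
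As $ad\neq0$ forces $bc\neq0$, their images meet only in the open point $[T/T]_\perf=\Spec(k)$.

\begin{construction}
Take three copies $\calQ_1,\calQ_2,\calQ_3$ of $\calQ$, with open immersions $j_{i,a},j_{i,d}:\calA\to\calQ_i$. Let $\calX$ be obtained by gluing them according to the rules
\begin{equation}\label{eq:glue}
j_{1,d}=j_{2,a},\qquad j_{2,d}=j_{3,a},\qquad j_{3,d}=j_{1,a}\circ\varphi .
\end{equation}
The triple intersection is $\Spec(k)$, so the cocycle condition holds automatically.
\end{construction}

Three copies of $Q_\perf$ form a perfectly smooth atlas of $\calX$. So $\calX$ is normal, and it is irreducible because the open point is dense. For $i\neq i'$, the map $\calQ_i\cap\calQ_{i'}\to\calQ_i\times\calQ_{i'}$ is the diagonal of $\calA$ followed by an affine open immersion. Hence the diagonal of $\calX$ is affine and pfp, and $\calX$ is a perfect stack.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
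Assume that $\calY$ is a weak model of $\calX$. Each $j_{i,a}$ carries $\mu$ to a cocharacter of the stabilizer of a $k$-point of $\calX$, and this cocharacter is a closed immersion. By Proposition \ref{prop:lattice} (iii), it gives a lattice $\Lambda_{i,a}\subset\Zp$. Define $\Lambda_{i,d}$ in the same way. By \eqref{eq:glue} and Proposition \ref{prop:lattice} (ii),
\[
\Lambda_{1,d}=\Lambda_{2,a},\qquad\Lambda_{2,d}=\Lambda_{3,a},\qquad\Lambda_{3,d}=p\,\Lambda_{1,a}.
\]

Next, consider the cocharacter $\lambda(t)=(1,t,t^{-1},1)$ of $T$. It acts trivially on the connected curve
\[
W=\{b=c=0,\ ad=0\}\subset Q ,
\]
and so defines a homomorphism from $\G_{m,\perf}\times W_\perf$ to the automorphism group of $W_\perf\to\calQ_i\subset\calX$. In the coordinates chosen above, $(1,0,0,0)\in W$ is the image of the origin under $j_a$, and $(0,0,0,1)\in W$ is its image under $j_d$. At both points, $\lambda$ corresponds to $\mu$. Proposition \ref{prop:lattice} (i) now gives $\Lambda_{i,a}=\Lambda_{i,d}$ for each $i$.

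Altogether, $\Lambda_{1,a}=p\,\Lambda_{1,a}$. This is impossible, as $\Lambda_{1,a}$ is infinite cyclic.
\end{proof}

\begin{remark}
With the identity in place of $\varphi$, one gets the perfection of an Artin fan, cf. \cite{ACMUW}: that of the cone over the three rectangular sides of a triangular prism. The mechanism of the proof, a torus with monodromy along a cycle of rational curves, is that of Grothendieck's non-isotrivial tori, \cite[Exp. X]{SGA3}. The quadric cones serve to place such a cycle inside a normal stack with trivial generic stabilizer.
\end{remark}

\section{A local counterexample}\label{sec:local}

To prove Theorem \ref{thm:local}, we need monodromy which persists in every neighbourhood of a point. We obtain it by letting a torus of rank $2$ degenerate to a vector group.

Let $P=\A^2_\perf$, with coordinates $x,y$. Let $C=C_x\cup C_y\subset P$ be the union of the perfect curves $C_x=\{y=0\}$ and $C_y=\{x=0\}$. The scheme $S$ of Theorem \ref{thm:local} consists of two copies $P_1,P_2$ of $P$ glued along $C$, so
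\[
\calO(S)=\calO(P)\times_{\calO(C)}\calO(P).
\]
Put $f=x+y^{2p}$ and $g=y+x^{2p}$. Let $E=P\times\A^2_\perf$, with fibre coordinates $u,v$, and let $H\subset E$ be the affine open subscheme on which
\[
s=1+fu\quad\text{and}\quad t=1+gv
\]
are invertible. It is a commutative group scheme over $P$ under
\[
(u,v)\cdot(u',v')=(u+u'+fuu',\ v+v'+gvv').
\]
This is the perfection of a product of two of the standard degenerations of $\G_m$ to $\G_a$, cf. \cite{WW}. Over $P^\circ=\{fg\neq0\}$, the characters $s,t$ identify $H$ with $\G_{m,\perf}^2$.

Consider the maps
\begin{align*}
\alpha_1(u,v)&=\big(u(1+x^2v^{1/p})+xv^{1/p},\ v\big),\\
\alpha_2(u,v)&=\big(u,\ v(1+y^2u^{1/p})+yu^{1/p}\big).
\end{align*}
They are $P$-automorphisms of the open subschemes $\{1+x^2v^{1/p}\neq0\}$ and $\{1+y^2u^{1/p}\neq0\}$ of $E$, respectively.

\begin{lemma}\label{lem:alpha}
The composite $\beta=\alpha_1\circ\alpha_2$ is defined along $H_C$, and restricts to an automorphism $\alpha$ of the group scheme $H_C$. One has
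\[
\alpha^*(s,t)=(st^{1/p},t)\ \text{ over }C_x,\qquad\alpha^*(s,t)=(s,ts^{1/p})\ \text{ over }C_y .
\]
\end{lemma}

\begin{proof}
Over $C_x$, the map $\alpha_2$ is the identity, and $f=x$, $g=x^{2p}$. Thus $1+x^2v^{1/p}=t^{1/p}$ is a unit on $H_{C_x}$, and
\[
\alpha_1^*s=1+xu(1+x^2v^{1/p})+x^2v^{1/p}=st^{1/p},\qquad\alpha_1^*t=t .
\]
It follows that $\alpha_1$ and its inverse preserve $H_{C_x}$. The situation over $C_y$ is symmetric. So $\beta$ restricts to an automorphism of the reduced scheme $H_C$. By the formulas, it respects the group law away from the origin of $C$. It then does so everywhere, as the fibre over the origin is nowhere dense in the reduced scheme $H_C\times_CH_C$.
\end{proof}

\begin{construction}
Let $\calG$ be obtained from a copy of $H$ over $P_1$ and a copy of $H$ over $P_2$, by identifying $h\in H_C$ in the first with $\alpha(h)$ in the second. In other words, $\calO(\calG)$ is the fibre product of two copies of $\calO(H)$ over $\calO(H_C)$, with one of the maps twisted by $\alpha$. This is a perfect ring.

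By Milnor patching, \cite[Th\'eor\`eme 2.2]{Ferrand}, restriction is an equivalence from flat modules on $S$ to pairs of flat modules on $P_1$ and $P_2$ with an isomorphism over $C$. It commutes with tensor products. Hence $\calG$ is a flat commutative affine group scheme over $S$, whose restriction to each $P_i$ is $H$. In particular, its fibres are connected of dimension $2$.
\end{construction}

\begin{lemma}
The scheme $\calG$ is covered by open subschemes which are $S$-isomorphic to open subschemes of $S\times\A^2_\perf$. In particular, $\calG\to S$ is perfectly smooth, and $B\calG$ is a perfect stack.
\end{lemma}

\begin{proof}
Over $S\setminus C$, this is clear. By Lemma \ref{lem:alpha}, there are open neighbourhoods $V_1,V_2\subset H$ of $H_C$ such that $\beta$ induces a $P$-isomorphism $V_1\simeq V_2$. Gluing $V_1$ to $V_2$ along $\alpha$ gives an open subscheme of $\calG$ containing all fibres over $C$. Using $\beta$, it is isomorphic to the result of gluing $V_1$ to $V_1$ along the identity of $H_C$. The latter is open in $E\sqcup_{E_C}E=S\times\A^2_\perf$. Finally, $S\to B\calG$ is then a perfectly smooth atlas, and the diagonal of $B\calG$ is affine and pfp because $\calG$ is.
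\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $o\in S'$ be a point over the origin. We may shrink $S'$ to an affine neighbourhood of $o$. Assume that $\calY$ is a weak model of $B\calG_{S'}$. Let $P_1',P_2',C_x',C_y'\subset S'$ be the connected components containing $o$ of the preimages of $P_1,P_2,C_x,C_y$. They are perfections of smooth connected schemes, and so are irreducible. Both curves lie on both surfaces.

Let $\eta_x,\eta_y$ be the generic points of $C_x',C_y'$. As $fg=x^{2p+1}$ on $C_x$ and $fg=y^{2p+1}$ on $C_y$, the connected scheme $P_i'\cap\{fg\neq0\}$ contains $\eta_x$ and $\eta_y$. Over it, the characters $s,t$ of the $i$-th copy of $H$ give an isomorphism $\lambda_i:\G_{m,\perf}^2\simeq\calG$. By Proposition \ref{prop:lattice} (i) and (iii),
\[
\Lambda_i:=\Lambda_\calY(\lambda_i,\eta_x)=\Lambda_\calY(\lambda_i,\eta_y)
\]
is a lattice in $\Zp^2$.

Over $\eta_x$ and $\eta_y$, we have $\lambda_1=\lambda_2\circ\alpha$. Hence Lemma \ref{lem:alpha} and Proposition \ref{prop:lattice} (ii) give
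\[
\Lambda_1=\begin{pmatrix}1&0\\ 1/p&1\end{pmatrix}\Lambda_2
\qquad\text{and}\qquad
\Lambda_1=\begin{pmatrix}1&1/p\\ 0&1\end{pmatrix}\Lambda_2 .
\]
So the free $\Z$-module $\Lambda_2$ of rank $2$ is preserved by
\[
\begin{pmatrix}1&-1/p\\ 0&1\end{pmatrix}\begin{pmatrix}1&0\\ 1/p&1\end{pmatrix}.
\]
This matrix has trace $2-p^{-2}\notin\Z$, which is a contradiction.

Finally, suppose that $\calG_{S'}=G_\perf$ for a group scheme $G$ of finite type over $S'$. Then $G$ is affine by Theorem \ref{thm:rydh} (i). Lemma \ref{lem:rigid}, applied to $G$, gives lattices $\Lambda_1,\Lambda_2$ with the same properties, and hence the same contradiction.
\end{proof}

\section{Construction of models}\label{sec:models}

From now on, $k$ is algebraically closed. We prove Theorem \ref{thm:criterion} in two steps. First, a system of lattices determines a weak model on each chart, and these are canonical enough to glue. Then we pass to a model by noetherian approximation.

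\subsection{Integral structures}
A \emph{chart} is a perfect stack $\calU=[X/D(M)]$, where $M$ is a finite free $\Zp$-module and $X=\Spec(A)$ is a pfp perfect affine scheme with an action of $D(M)$. The action amounts to a grading $A=\bigoplus_{m\in M}A_m$. A locally toral stack is thus a perfect stack which is a finite union of open charts. Its topological space is noetherian, and every nonempty closed subset contains a $k$-point.

The stabilizer of $x\in X(k)$ is $D(M_x)$, where $M_x=M/N_x$ and $N_x$ is generated by the degrees of the homogeneous elements of $A$ not vanishing at $x$. Choose finitely many homogeneous elements $a_i$ generating $A$ as a perfect $k$-algebra. Then $N_x$ is the $\Zp$-span of the degrees of those $a_i$ with $a_i(x)\neq0$. In particular, only finitely many stabilizers occur.

\begin{definition}\label{def:integral}
An \emph{integral structure} on a locally toral stack $\calX$ is a choice of a lattice $\Lambda_x\subset M_x$ for each isomorphism class of $x\in\calX(k)$, subject to the following compatibility. For every connected pfp perfect scheme $S$, every $\xi\in\calX(S)$, every finitely generated $\Zp$-module $N$ and every homomorphism $\lambda:D(N)_S\to\Aut(\xi)$, the subgroup $\lambda_s^*(\Lambda_{\xi(s)})\subset N$ is independent of $s\in S(k)$.
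\end{definition}

If $\calX$ has a weak model $\calY$, then applying Construction \ref{cons:lattice} to the identity of each $D(M_x)$ gives an integral structure, by Proposition \ref{prop:lattice}. For the converse, fix an integral structure on $\calX$. Say that an open chart $[X/D(M)]\subset\calX$ is \emph{adapted} to a lattice $L\subset M$ if $\Lambda_y$ is the image of $L$ for every $y\in X(k)$.

\begin{lemma}\label{lem:adapted}
The stack $\calX$ is a finite union of adapted charts.
\end{lemma}

\begin{proof}
Let $[X/D(M)]$ be an open chart, and $x\in X(k)$. Choose a lattice $L\subset M$ with image $\Lambda_x$, by adding a lattice in $N_x$ to the span of lifts of generators of $\Lambda_x$. For each of the finitely many stabilizers, consider its fixed locus in $X$, and remove the connected components which do not contain $x$. These components are closed and $D(M)$-stable. So there is a homogeneous $h\in A$ with $h(x)\neq0$ which vanishes on all of them.

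If $h(y)\neq0$, then $x$ and $y$ lie in the same connected component $S$ of the fixed locus of $D(M_y)$. Applying Definition \ref{def:integral} to the action of $D(M_y)$ over $S$, we see that $\Lambda_y$ is the image of $\Lambda_x$, and hence of $L$. Thus $[\Spec(A_h)/D(M)]$ is an adapted neighbourhood of $x$.
\end{proof}

\subsection{Weak models of adapted charts}
For a chart $\calU=[\Spec(A)/D(M)]$ adapted to $L$, put
\[
A_L=\bigoplus_{m\in L}A_m,\qquad\calU_L=[\Spec(A_L)/D(L)] .
\]
As $D(L)$ is an ordinary torus, $\calU_L$ is an algebraic stack. Every element of $A$ has a $p$-power in $A_L$, so $(A_L)_\perf=A$, and $\calU_L$ is a weak model of $\calU$. In particular, $\calU_L$ and $\calU$ have the same open substacks.

Line bundles descend to $\calU_L$ according to a pointwise criterion, analogous to the one for good moduli spaces in \cite[Theorem 10.3]{Alper}. The \emph{weight} of a line bundle at $x$ is the element of $M_x$ by which the stabilizer acts on the fibre.

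\begin{lemma}\label{lem:descent}
Let $\calV\subset\calU_L$ be open. Pullback from line bundles on $\calV$ to line bundles on $\calV_\perf$ is fully faithful, for all $\calO$-linear maps. Its essential image consists of the line bundles whose weight at every $k$-point $x$ lies in $\Lambda_x$.
\end{lemma}

\begin{proof}
A basis of open substacks is obtained by inverting homogeneous elements $h\in A_L$, and $(A_L)_h=(A_h)_L$. So we may shrink the chart freely.

A line bundle on $\calU$ is an invertible $M$-graded $A$-module. It has a homogeneous element which is nonzero at a given $k$-point, and so is locally of the form $\calO(m)$ with $m\in M$. Likewise, a line bundle on $\calU_L$ is locally $\calO(l)$ with $l\in L$. For $l,l'\in L$, we have $\Hom(\calO(l),\calO(l'))=A_{l'-l}$ on both stacks. This proves full faithfulness, and shows that the condition on weights is necessary.

By full faithfulness, sufficiency can be checked locally. Assume that the weight of $\calO(m)$ at $x$ lies in $\Lambda_x$. Then $m=l+n$ with $l\in L$ and $n\in N_x$. After shrinking around $x$, there is a homogeneous unit of degree $n$, so $\calO(m)\simeq\calO(l)$.
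\end{proof}

\begin{lemma}\label{lem:universal}
Let $\calV\subset\calU_L$ be open, and let $\calU'$ be a second chart, adapted to $L'$. The functor
\[
\Hom(\calV,\calU'_{L'})\to\Hom(\calV_\perf,\calU')
\]
is fully faithful. Its essential image consists of those $\psi$ with $\psi^*(\Lambda_{\psi(x)})\subset\Lambda_x$ for all $x\in\calV(k)$.
\end{lemma}

\begin{proof}
A map to $\calU'_{L'}=[\Spec(A'_{L'})/D(L')]$ is a symmetric monoidal functor $l\mapsto\calL_l$ from $L'$ to line bundles, together with a map of graded $k$-algebras $A'_{L'}\to\bigoplus_{l\in L'}\Gamma(\calL_l)$. As $\calU'=(\calU'_{L'})_\perf$, this description applies both to maps from $\calV$ and to maps from $\calV_\perf$. The weights of the $\calL_l$ at $x$ form the subgroup $\psi^*(\Lambda_{\psi(x)})$, because $\calU'$ is adapted. Now apply Lemma \ref{lem:descent}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
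We saw above that a model gives an integral structure. The next two propositions prove the remaining assertions.

\begin{proposition}
A locally toral stack $\calX$ with an integral structure has a model.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:adapted}, we can cover $\calX$ by finitely many charts $\calU_i=[\Spec(A_i)/D(M_i)]$ adapted to lattices $L_i$. Let $\calW_i=(\calU_i)_{L_i}$, and let $\calW_{ij}\subset\calW_i$ be the open substack corresponding to $\calU_i\cap\calU_j$. By Lemma \ref{lem:universal}, the identity of $\calU_i\cap\calU_j$ lifts to a map $\calW_{ij}\to\calW_{ji}$. By the full faithfulness in that lemma, these lifts are equivalences, and the $2$-isomorphisms on triple intersections lift uniquely and remain compatible. Thus the $\calW_i$ glue to a weak model $\calW$ of $\calX$. It is quasi-separated, as the $\calW_{ij}$ are quasi-compact.

Inducing from $D(L_i)$ to a general linear group containing it as the diagonal torus, we see that $\calW$ satisfies the hypothesis of Theorem \ref{thm:rydh} (ii). So $\calW=\Spec_\calZ(\calB)$ for a quasi-coherent algebra $\calB$ on an algebraic stack $\calZ$ of finite presentation over $k$. On a noetherian stack, a quasi-coherent sheaf is the union of its coherent subsheaves, \cite[Proposition 15.4]{LMB}. Hence $\calB$ is the filtered union of its quasi-coherent subalgebras $\calB_\nu$ of finite type. We claim that $\Spec_\calZ(\calB_\nu)$ is a model for $\nu$ large.

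Choose a smooth affine atlas of $\calZ$, and let $B=\bigcup B_\nu$ be the corresponding rings. It suffices to show that $(B_\nu)_\perf=B_\perf$ for $\nu$ large. Let $W=\bigsqcup_i\Spec((A_i)_{L_i})$, a smooth atlas of $\calW$. Choose an \'etale surjection
\[
\Spec(R)\to\Spec(B)\times_\calW W .
\]
Then $R$ is smooth and faithfully flat over $B$. It is also of finite type over $\calO(W)$, so $R_\perf$ is finitely generated as a perfect $k$-algebra.

For $\nu$ large, $R$ descends compatibly to smooth faithfully flat $B_\nu$-algebras $R_\nu$. By flatness, these are subrings of $R$, and their union is $R$. By finite generation, $(R_\nu)_\perf=R_\perf$ for $\nu$ large. Thus $(B_\nu)_\perf\to B_\perf$ becomes an isomorphism after the faithfully flat base change $(B_\nu)_\perf\to(R_\nu)_\perf$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:smooth}
Assume that $\calX$ is a finite union of open charts $[X/D(M)]$ in which $X$ is the perfection of a smooth scheme. Then $\calX$ has an integral structure.
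\end{proposition}

\begin{proof}
We may assume that each $X$ is irreducible. First, we check that a line bundle $\calL$ on a nonempty open substack $[V/D(M)]$ of such a chart extends to the chart. As in the proof of Lemma \ref{lem:descent}, we have $\calL\simeq\calO(m)$ on a smaller nonempty open substack. So $\calL\simeq\calO(m)\otimes\calO(\Delta)$ for an invariant Cartier divisor $\Delta$ on $V$.

On the perfection of a smooth scheme, Cartier divisors are the same as $\Zp$-linear combinations of prime divisors. Hence the closure $\overline\Delta$ of $\Delta$ is a Cartier divisor on $X$. Its two pullbacks to $D(M)\times X$, under the action and the projection, agree over $D(M)\times V$. Both are supported on $D(M)\times\mathrm{Supp}(\overline\Delta)$, and every component of this set meets $D(M)\times V$. So the two pullbacks are equal, and $\calO(m)\otimes\calO(\overline\Delta)$ extends $\calL$.

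Adding one chart at a time, we conclude that any line bundle on an open substack of $\calX$ extends to $\calX$. For each chart, extend the line bundles $\calO(m)$, with $m$ running through a basis of $M$. This gives finitely many line bundles $\calL_1,\dots,\calL_n$ on $\calX$. Their weights at any $x\in\calX(k)$ generate a lattice $\Lambda_x\subset M_x$. The weight of an action of $D(N)_S$ on a line bundle over $S$ is locally constant on $S$, so these lattices form an integral structure.
\end{proof}

\begin{remark}
The blow-up of $Q$ in the ideal $(a,b)$ is a smooth toric variety, and it is an isomorphism over $\{a\neq0\}$ and $\{d\neq0\}$. Performing it on the three charts in \S\ref{sec:normal} gives a representable proper birational map $\calX'\to\calX$, and $\calX'$ has a model by Theorem \ref{thm:criterion}. So the existence of a model descends neither along Zariski covers nor along resolutions of singularities.
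\end{remark}

The following questions are left open.

\begin{question}\label{questions}\leavevmode
\begin{enumerate}[{\rm (i)}]
\item Does a perfect stack have a model if it has an atlas which is perfectly smooth over $k$?
\item Does every normal perfect stack have a model \'etale locally?
\item Is the obstruction of \S\ref{sec:lattices} the only one? In particular, does every perfect stack with unipotent stabilizers have a model?
\end{enumerate}
\end{question}

\end{document}
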